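\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Scalar Cosmological Perturbations\\ to All Orders in Slow Roll}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the equation for the linear scalar perturbations of single field inflation to all orders in slow roll, with a bound on the error. If the background is analytic and bounded within $W$ e-folds of Hubble crossing, the optimally truncated series gives the exact spectrum with relative error $O(W^{3/2}e^{-2W})$. We determine the large-order behaviour of the series, and prove that it diverges in a quadratic model and in a plateau model. All its terms are given by one closed formula, whose coefficients are multiple zeta values.
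\end{abstract}

\section{Introduction}

Inflation \cite{guth} is an early stage of accelerated expansion. In the simplest models it is driven by one scalar field on a flat potential, a standard example being the Starobinsky potential $V=V_0(1-e^{-\sqrt{2/3}\,\varphi})^2$ \cite{starobinsky}. The expansion turns vacuum fluctuations into curvature perturbations, and a model is tested by comparing their power spectrum $\Ps(k)$ with observations.

The linear theory of these perturbations was developed by Bardeen \cite{bardeen}, Kodama and Sasaki \cite{kodama}, and Mukhanov \textit{et al.} \cite{mukhanov}. Tapia and Rojas \cite{tapia} carry out the linearization of the Einstein equations in detail. Their work ends with the Mukhanov--Sasaki equation and the Bunch--Davies condition,
\begin{equation}
\label{MS}
v_k''+\left(k^2-\frac{z''}{z}\right)v_k=0,\qquad
(v_k,v_k')\sim(1,-ik)\,\frac{e^{-ik\eta}}{\sqrt{2k}}\quad(\eta\to-\infty).
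\end{equation}

Equation \eqref{MS} is usually solved by a slow-roll expansion. The first order was found by Stewart and Lyth \cite{stewartlyth}, the second by Gong and Stewart \cite{gong}, and the complete third order by Auclair and Ringeval \cite{auclair}; see also \cite{bianchi}. The terms that are linear in the departure from de Sitter space have a known generating function \cite{stewart}, and the quadratic ones have an integral representation \cite{choe}. The closest work to ours is that of Giar\`e \cite{giare}, who writes the coefficients of every order as multiple integrals of de Sitter Green functions and computes the spectrum to tenth order. These expansions are formal. We know of no earlier bound on their remainder, and of no determination of the growth of the full series. The error bounds of \cite{habib} concern a different scheme, the uniform approximation, and the all-order studies \cite{liddle,lazaroiu} concern the background.

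Our purpose is to relate the series to the exact solution of \eqref{MS}. Let $\Ps_0$ be the leading-order spectrum and $L_n$ the term of order $n$ in $\ln(\Ps/\Ps_0)$, both evaluated at $k=aH$. We obtain three results.
\begin{enumerate}
\item For a background that is analytic and bounded within $W$ e-folds of Hubble crossing, the error made by keeping the orders below $n$ is at most $C\,(n+1)!/(2W)^n$, with $C$ independent of $n$ and $W$ (Theorem~\ref{th1}). This covers the Starobinsky potential.
\item The large-order behaviour of $L_n$ is given by an explicit expression (Theorem~\ref{th2}). It shows that the series diverges in two standard types of model, and that the number $2$ in the error bound cannot be increased.
\item The whole series is given by a closed formula without oscillatory integrals. Its only constants are rational numbers, $\gamma_{\rm E}+\ln 2$ and multiple zeta values (Theorem~\ref{th3}).
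\end{enumerate}

We set $8\pi G=1$. A prime is a derivative with respect to the conformal time $\eta$, and a star marks the time at which $k=aH$. We write $(\alpha)_l=\alpha(\alpha+1)\cdots(\alpha+l-1)$, and $\gamma_{\rm E}$ is Euler's constant.

Section 2 states the assumptions on the background and verifies them in three models. Section 3 contains the error bound and the large-order behaviour. The closed formula is derived in section 4, and section 5 gives the conclusions.

\section{Background equations of motion}

We use as time the number of e-folds before Hubble crossing, $s=\ln(a_*/a)$, which increases towards the past. The Hubble-flow parameters \cite{schwarz} are
\begin{equation}
\epsilon_1=\partial_s\ln H>0,\qquad \partial_s\epsilon_i=-\epsilon_i\epsilon_{i+1},
\end{equation}
and the Friedmann and Klein--Gordon equations read
\begin{equation}
\label{bg}
V=(3-\epsilon_1)H^2,\qquad \epsilon_1=\tfrac12(\partial_s\varphi)^2,\qquad
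\partial_s^2\varphi=(3-\epsilon_1)\left(\partial_s\varphi-\frac{V_{,\varphi}}{V}\right).
\end{equation}
The perturbations depend on the background through $z=a\sqrt{2\epsilon_1}$ and
\begin{equation}
c=\frac{H_*}{H},\qquad \mu=\frac{\epsilon_1H}{\epsilon_{1*}H_*},\qquad \nu=\mu c^2,\qquad X=\frac{k}{aH}=e^sc .
\end{equation}

Let $M\ge1$ and $W>0$. The spectrum will be read at a time $s_e$ with $-\infty\le s_e\le-W$. We take the background to be smooth for real $s>s_e$, and we make two assumptions.

\begin{description}
\item[(A1)] The functions $\ln\mu$ and $\ln c$ extend holomorphically to the disc $|s|<W$, where their moduli are at most $M$.
\item[(A2)] For real $s>s_e$ one has $1-\epsilon_1\ge1/M$ and $1+\epsilon_1+\epsilon_2\ge1/M$. For $s\ge0$, the functions $\epsilon_1$, $\epsilon_2$ and their first two derivatives are bounded in modulus by $M$.
\end{description}

Assumption (A1) is the slow-roll condition, with small parameter $1/W$. Assumption (A2) guarantees a vacuum in the past and freezing in the future. It requires neither analyticity nor small $\epsilon_i$.

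Two exact solutions of \eqref{bg} will serve as examples. With $N=N_*+s$, they are
\begin{align}
\label{quad}
H&\propto N^{1/2}, & \epsilon_1&=\frac1{2N}, & V&\propto\varphi^2-\tfrac23, & N&=\tfrac14\varphi^2,\\
\label{plateau}
H&\propto e^{-3/(4N)}, & \epsilon_1&=\frac3{4N^2}, & V&\propto\Big(1-\frac1{4N^2}\Big)e^{-3/(2N)}, & N&=\tfrac34e^{\sqrt{2/3}\,\varphi}.
\end{align}
For any $\rho\in(0,1)$ both satisfy (A1) with $W=\rho N_*$ and with $M$ depending only on $\rho$. For large $N_*$ they also satisfy (A2) with $s_e=-W$.

The potential in \eqref{plateau} agrees with the Starobinsky potential to first order in $1/N$. To treat the Starobinsky potential itself, put $F=\frac34e^{\sqrt{2/3}\,\varphi}$ and $q=\partial_sF$. Then \eqref{bg} becomes
\begin{equation}
\partial_sq=\frac{q^2}{F}+\Big(3-\frac{3q^2}{4F^2}\Big)\Big(q-\frac{F}{F-3/4}\Big)\equiv3(q-1)+J(q,F).
\end{equation}
For bounded $q$ and large $|F|$, the functions $J$ and $\partial_qJ$ are $O(1/F)$, and $\partial_FJ=O(1/F^2)$. The attractor, which is the solution that stays in slow roll throughout the past, obeys
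\begin{equation}
\label{fixed}
q(s)=1-\int_0^\infty e^{-3\sigma}J(q,F)\big|_{s+\sigma}\,\dd\sigma,\qquad F(s)=F_*+\int_0^sq .
\end{equation}
Fix $\rho<\rho_1<1$ and $\delta=(1-\rho_1)/2$. Consider the convex set of points $s=s_0+\sigma$ with $|s_0|<\rho_1F_*$ and $\sigma\ge0$, and the holomorphic functions on it with $|q-1|\le\delta$. For these, $\re F\ge\delta(F_*+\sigma)\ge\delta|s|$. The right-hand side of \eqref{fixed} is therefore $1+O(1/F_*)$, and its Lipschitz constant in the supremum norm is $O(1/F_*)$. For large $F_*$ it has a unique fixed point, which is real on the real axis.

Since $\epsilon_1=3q^2/(4F^2)$, assumption (A1) holds with $W=\rho F_*$ and $M=M(\rho)$. Cauchy's estimate then gives (A2) with $s_e=-W$. To leading order, $F_*$ is the number of e-folds that remain at Hubble crossing. In all three models $s_e$ may be moved later, as long as the inequalities in (A2) persist.

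\section{Scalar perturbations up to arbitrary order}

In this section $C$ and the constants implied by $O(\cdot)$ depend only on $M$, unless a particular model is being discussed. We approximate the spectrum by functions that are holomorphic in the expansion parameter on shrinking discs, and whose successive differences are exponentially small. The passage from exponentially small differences to factorial bounds is a standard idea of Gevrey asymptotics \cite{balser}.

\subsection{The mode equation}

In terms of the curvature perturbation $\R=v_k/z$, Eq.~\eqref{MS} is the case $\lambda=1$ of
\begin{equation}
\label{mode}
\partial_s\big[e^{-3s}\mu(\lambda s)\,\partial_s\R\big]+e^{-s}\nu(\lambda s)\,\R=0 .
\end{equation}
Replacing $H(s)$ by $H(\lambda s)$ multiplies every $\epsilon_{i*}$ by $\lambda$, so the slow-roll expansion is the expansion in powers of $\lambda$. We allow $\lambda$ to be complex. Using the Wronskian fixed by \eqref{MS}, the exact spectrum is
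\begin{equation}
\label{spectrum}
\Ps=\frac{k^3}{2\pi^2}|\R(s_e)|^2=\Ps_0\,\frac{|\R(s_e)|^2}{\im(\overline{\R}\,\partial_s\R)(0)},\qquad
\Ps_0=\frac{H_*^2}{8\pi^2\epsilon_{1*}} .
\end{equation}
The last quotient does not depend on the normalization of $\R$.

Define $r$ by $\partial_s\R=iX\,\frac{1-r}{1+r}\,\R$, where now $X=e^sc(\lambda s)$. Equation \eqref{mode} becomes
\begin{equation}
\label{riccati}
\partial_sr=-2iXr+\Omega\,(1-r^2),\qquad
\Omega=-1+\tfrac12\partial_s\ln[\mu(\lambda s)c(\lambda s)].
\end{equation}
For $\lambda=1$ one has $\Omega=-1-\epsilon_2/2$. The Bunch--Davies solution has $|r|<1$ on the real axis, by the sign of its Wronskian, and $r\to0$ as $s\to+\infty$. For $\lambda=0$ it is
\begin{equation}
\label{dS}
\R_{\rm dS}\propto(1-ie^s)\exp(ie^s),\qquad r_{\rm dS}=\frac1{1-2ie^s}.
\end{equation}

\subsection{The sub-Hubble region}

Consider a path in the complex $s$ plane, with arc length $l$, on which
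\begin{equation}
\label{path}
|\Omega|\le2,\qquad |X|\ge6,\qquad \re(2iX\,\dd s)\ge|X|\,\dd l .
\end{equation}
The last condition holds if $|\arg c|\le\pi/12$ and the path runs either leftwards along $\im s=\pi/4$, or vertically down from this line to the real axis.

On such a path \eqref{riccati} gives $\dd|r|/\dd l\le-|X||r|+2(1+|r|^2)$, which is negative at $|r|=1/2$. Hence a solution that starts in the disc $|r|\le1/2$ stays there. The difference $y$ of two such solutions $r$ and $\hat r$ obeys $\partial_sy=-[2iX+\Omega(r+\hat r)]y$, so
\begin{equation}
\label{contract}
\frac{\dd|y|}{\dd l}\le-\frac12|X||y| .
\end{equation}

Put $d=4M+1$, and for integers $T\ge1$ define
\begin{equation}
\Delta_T=\Big\{\lambda:\ |\lambda|\le\frac{W}{T+d}\Big\},\qquad s_T=\ln(12T)+\frac{i\pi}4 .
\end{equation}
For $\lambda\in\Delta_T$, the functions $\ln\mu(\lambda s)$ and $\ln c(\lambda s)$ are holomorphic and bounded by $M$ in $|s|<T+d$, and they vanish at $s=0$. On $|s|\le|s_T|$ they and their derivatives are therefore $O(T^{-1}\ln T)$. For $T\ge T_0(M)$ it follows that \eqref{path} holds on the segment from $s_T$ to $s_1$, with $|X|\ge\frac12e^{\re s}$. We increase $T_0(M)$ below when needed.

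Call a solution of \eqref{mode} \emph{admissible} if $|r(s_T)|\le1/2$ and $\R(s_1)=1$. On the segment, $\frac12\int|X|\,\dd l\ge3(T-1)$. By \eqref{contract}, the data $(\R,\partial_s\R)$ of two admissible solutions differ by $O(e^{-3T})$ at $s_1$, and therefore also at $s=0$.

As $T\to\infty$ these data converge to those of $\R_{\rm dS}$, uniformly in $\lambda\in\Delta_T$ and in the background. Indeed, for fixed $j$ the coefficients of \eqref{riccati} converge to their de Sitter values between $s_j$ and $s_1$. Thus $r(s_1)-r_{\rm dS}(s_1)=O(e^{-3j})+o(1)$, and $j$ is arbitrary.

\subsection{The super-Hubble region}

Integrating \eqref{mode} once gives
\begin{equation}
\label{volterra}
\partial_s\R(s)=\frac{e^{3s}}{\mu(\lambda s)}\left[\partial_s\R(0)+\int_s^0e^{-\sigma}\nu(\lambda\sigma)\R(\sigma)\,\dd\sigma\right].
\end{equation}
For $\lambda\in\Delta_T$ and $-T\le s\le0$, both $1/\mu$ and $\nu$ are bounded. Gronwall's inequality then gives, for every solution,
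\begin{equation}
\label{IR}
|\R(s)|+e^{-2s}|\partial_s\R(s)|\le C\big(|\R(0)|+|\partial_s\R(0)|\big).
\end{equation}
Consequently the admissible solutions approach $\R_{\rm dS}$ uniformly on $[-T,0]$ as $T\to\infty$. In particular they are bounded away from zero there for $T\ge T_0$.

For an admissible solution, \eqref{IR} also gives $\R(\sigma)=\R(s)+O(e^{2\sigma})$ when $s\le\sigma\le0$. Substituting this in \eqref{volterra},
\begin{equation}
\label{g}
\partial_s\ln\R=g(s,\lambda)+O(e^{3s}),\qquad
g(s,\lambda)=\frac{e^{3s}}{\mu(\lambda s)}\int_s^0e^{-\sigma}\nu(\lambda\sigma)\,\dd\sigma=O(e^{2s}).
\end{equation}

\subsection{The slow-roll coefficients}

Let $\R^+$ be the admissible solution with $r(s_T)=0$. The function $\R^-(s,\lambda)=\overline{\R^+(\bar s,\bar\lambda)}$ solves the same equation. In analogy with \eqref{spectrum}, define
\begin{equation}
\label{PT}
P_T(\lambda)=\frac{2i\,\R^+(-T)\,\R^-(-T)}{(\R^-\partial_s\R^+-\R^+\partial_s\R^-)(0)} .
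\end{equation}
For \eqref{dS} this quotient equals $1+e^{-2T}$. By the two preceding subsections, $P_T\to1$ uniformly on $\Delta_T$, so $\ln P_T$ is holomorphic and bounded there for $T\ge T_0$. The same subsections give a stability property.

\begin{description}
\item[(S)] If the initial value $r(s_T)=0$ is replaced by any function of $\lambda$ of modulus at most $1/2$, then $\ln P_T$ changes by $O(e^{-3T})$.
\end{description}

The solution that defines $P_{T+1}$ is admissible for $T$. By (S) and \eqref{g}, on $\Delta_{T+1}$,
\begin{equation}
\label{increment}
\delta_T\equiv\ln P_{T+1}-\ln P_T=-2\int_{-T-1}^{-T}g\,\dd s+O(e^{-3T})=O(e^{-2T}).
\end{equation}
Write $[\lambda^n]$ for a Taylor coefficient. Cauchy's estimate bounds $[\lambda^n]\delta_T$ by $Ce^{-2T}(T+1+d)^n/W^n$. Comparison with $\int_0^\infty e^{-\kappa y}y^n\dd y$ shows that, for $\kappa=2,3$,
\begin{equation}
\label{sum}
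\sum_{T\ge0}e^{-\kappa T}\Big(\frac{T+1+d}{W}\Big)^n\le C\,\frac{n!}{(\kappa W)^n}.
\end{equation}
The single term $T=T_0-1$ of this sum controls the coefficients of any bounded holomorphic function on $\Delta_{T_0}$, such as $\ln P_{T_0}$. Hence the limits
\begin{equation}
\label{Ln}
L_n=\lim_{T\to\infty}[\lambda^n]\ln P_T
\end{equation}
exist, with $L_0=0$ and $|L_n|\le C\,n!/(2W)^n$. In section 4 we show that $L_n$ is the polynomial of degree $n$ in the $\epsilon_{i*}$ that results from solving \eqref{MS} order by order. So far only (A1) has been used.

\subsection{The Bunch--Davies solution}

Now take $\lambda=1$ and $T=T_1\equiv\lfloor W-d\rfloor$, with $W$ so large that $T_1\ge T_0$. Then $1\in\Delta_{T_1}$. We compare $P_{T_1}(1)$ with the exact spectrum in three steps.

\emph{The distant past.} Put $r_0=\Omega/(2iX)$ and $r_1=r_0-\partial_sr_0/(2iX)$. For real $s\ge T$, the function $r_1$ satisfies \eqref{riccati} up to the residual
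\[
\Omega r_1^2-\partial_s\Big(\frac{\partial_sr_0}{2iX}\Big)=O(X^{-2}),
\]
where we used (A2). For real $X$ and $\Omega$, the flow of \eqref{riccati} consists of M\"obius maps of the unit disc, so it preserves the hyperbolic distance. The distance between $r_1$ and the Bunch--Davies solution $r$ therefore changes at a rate $O(X^{-2})$. It vanishes at $s=+\infty$. Since $\partial_s\ln X\ge1/M$ and $X(T)\ge e^{T-M}$,
\begin{equation}
\label{past}
r(T)=r_0(T)+O(e^{-2T}).
\end{equation}

\emph{The analytic region.} The rectangle $0\le\re s\le T$, $0\le\im s\le\pi/4$ lies at a distance at least $4M$ from the circle $|s|=W$. On it, Cauchy's estimate bounds $|\partial_s\ln c|$ and $|\partial_s\ln\mu|$ by $1/4$. Hence $|\arg c|\le\pi/16$ and $|\Omega|\le2$, and also $|X|\ge e^{\re s-M}$. So \eqref{path} holds on two paths from the corner $T+i\pi/4$: leftwards to $s_T$, and downwards to $T$.

Let $\tilde r$ be the solution that vanishes at this corner. The first path gives $|\tilde r(s_T)|\le1/2$, so $\tilde r$ belongs to an admissible solution. On the second path $|X|$ is comparable with $e^T$, and $y=\tilde r-r_0$ obeys
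\[
\partial_sy=-[2iX+\Omega(\tilde r+r_0)]\,y-\Omega r_0^2-\partial_sr_0,
\qquad
\frac{\dd|y|}{\dd l}\le-\frac12|X||y|+Ce^{-T}.
\]
Thus $\tilde r(T)=r_0(T)+O(e^{-2T})$. By \eqref{past}, the hyperbolic distance between $r$ and $\tilde r$ is $O(e^{-2T})$ at $s=T$, and hence at $s=0$. There $\tilde r$ is close to $r_{\rm dS}(0)=1/(1-2i)$. Applying \eqref{IR} to the difference of the two solutions, equally normalized at $s=0$, and then (S), we find for the Bunch--Davies solution
\[
\frac{|\R(-T)|^2}{\im(\overline{\R}\,\partial_s\R)(0)}=P_T(1)+O(e^{-2T}).
\]

\emph{The late times.} By (A2), $\partial_s\ln(e^{-s}\nu)=-(1+\epsilon_1+\epsilon_2)\le-1/M$. For $s_e<s\le0$ this gives $e^{-s}\nu\ge1$ and $\int_s^0e^{-\sigma}\nu\,\dd\sigma\le Me^{-s}\nu$. Then \eqref{volterra} implies
\[
|\partial_s\R|\le X^2\Big(|\partial_s\R(0)|+M\max_{[s,0]}|\R|\Big).
\]
Moreover $\int_{s_e}^sX^2\le\frac12MX(s)^2$. With the normalization $\R(0)=1$, it follows that $\R$ stays bounded and $\R(s_e)-\R(-T)=O(e^{-2T})$. Together, the three steps give
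\begin{equation}
\label{exact}
\ln(\Ps/\Ps_0)=\ln P_{T_1}(1)+O(e^{-2W}).
\end{equation}

\subsection{The remainder}

Let $\Theta$ be holomorphic with $|\Theta|\le\beta$ on $|\lambda|\le\varrho$, and let $\Theta^{<n}$ be its Taylor polynomial of degree $n-1$. If $\varrho\ge1$, the maximum principle for $(\Theta-\Theta^{<n})/\lambda^n$ gives $|(\Theta-\Theta^{<n})(1)|\le(n+1)\beta\varrho^{-n}$. If $\varrho<1$, Cauchy's estimate gives $|\Theta^{<n}(1)|\le n\beta\varrho^{-n}$. Now write
\begin{align*}
\ln P_{T_1}(1)-\sum_{j<n}L_j={}&\big(\ln P_{T_0}-(\ln P_{T_0})^{<n}\big)(1)\\
&+\sum_{T_0\le T<T_1}(\delta_T-\delta_T^{<n})(1)-\sum_{T\ge T_1}\delta_T^{<n}(1).
\end{align*}
The radius of $\Delta_{T+1}$ is at least $1$ in the first sum and less than $1$ in the second. By \eqref{increment} and \eqref{sum}, the right-hand side is at most $C(n+1)!/(2W)^n$ in modulus. The error in \eqref{exact} obeys the same bound, because $e^{-2W}\le n!/(2W)^n$. With Stirling's formula we have proved the first result.

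\begin{theorem}
\label{th1}
For every $M$ there are constants $C$ and $W_0$ with the following property. If the background satisfies {\rm(A1)} and {\rm(A2)} with $W\ge W_0$, then the exact spectrum of \eqref{MS} obeys
\begin{equation}
\label{main}
\left|\ln\frac{\Ps}{\Ps_0}-\sum_{j=1}^{n-1}L_j\right|\le C\,\frac{(n+1)!}{(2W)^n}\qquad\text{for every }n\ge1 .
\end{equation}
For $n=\lfloor2W\rfloor$ the error is $O(W^{3/2}e^{-2W})$.
\end{theorem}

For the Starobinsky attractor the optimally truncated series thus has error $O(F_*^{3/2}e^{-2\rho F_*})$ as $F_*\to\infty$, for every $\rho<1$.

\subsection{The large orders}

We now keep the explicit term in \eqref{increment}. By \eqref{sum} with $\kappa=3$, the error terms contribute $O(n!/(3W)^n)$ to $L_n$. So do $\ln P_{T_0}$ and $\int_{-T_0}^0g\,\dd s$, which are bounded on $\Delta_{T_0}$. Hence
\[
L_n=-2\int_{-\infty}^0[\lambda^n]g\,\dd s+O\Big(\frac{n!}{(3W)^n}\Big).
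\]
With $\sigma=-y_1$ and $s=-y_1-y_2$ in \eqref{g}, the integral is
\[
\int_0^\infty\!\!\int_0^\infty e^{-2y_1-3y_2}\,[\lambda^n]\frac{\nu(-\lambda y_1)}{\mu(-\lambda y_1-\lambda y_2)}\,\dd y_1\dd y_2
=\sum_{j+l=n}\frac{(-1)^n\,\partial_s^j\big(\nu\,\partial_s^l\mu^{-1}\big)(0)}{2^{j+1}3^{l+1}} .
\]
This proves the second result.

\begin{theorem}
\label{th2}
Under {\rm(A1)}, for all $n\ge1$,
\begin{equation}
\label{large}
L_n=-\frac{(-1)^n}{3\cdot2^n}\sum_{l=0}^n\Big(\frac23\Big)^l\,\partial_s^{\,n-l}\big(\nu\,\partial_s^{\,l}\mu^{-1}\big)\Big|_{s=0}+O\Big(\frac{n!}{(3W)^n}\Big).
\end{equation}
\end{theorem}

The explicit term comes from $g$, which is the correction of order $k^2$ to the conservation of $\R$ outside the Hubble radius.

To apply \eqref{large}, note that a term $N^{-\alpha}$ in $\mu^{-1}$ and a term $N^{\alpha-\gamma}$ in $\nu$ contribute to $(-1)^n$ times the sum the amount
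\begin{equation}
\label{monomial}
N_*^{-\gamma-n}\,Q_n(\alpha,\gamma),\qquad
Q_n(\alpha,\gamma)=\sum_{l=0}^n\Big(\frac23\Big)^l(\alpha)_l\,(\gamma+l)_{n-l}.
\end{equation}
We take $W=\rho N_*$ with $\rho>2/3$, so that the error in \eqref{large} is exponentially smaller than $n!/(2N_*)^n$.

In the quadratic model \eqref{quad} one has $\mu^{-1}=(N/N_*)^{1/2}$ and $\nu=(N/N_*)^{-3/2}$. Here $Q_n(-\frac12,1)/n!$ is a partial sum of the binomial series for $(1-\frac23)^{1/2}$. Therefore
\begin{equation}
\label{quadlarge}
L_n\sim-\frac1{3\sqrt3}\,\frac{n!}{(2N_*)^n}\qquad(n\to\infty).
\end{equation}
The series diverges for every $N_*$. Since $\rho$ can be arbitrarily close to $1$, Eq.~\eqref{quadlarge} also shows that \eqref{main} is false if $2W$ is replaced by $\kappa W$ with any $\kappa>2$.

In the plateau model \eqref{plateau} one has $\mu^{-1}\propto N^2e^{3/(4N)}$ and $\nu\propto N^{-2}e^{3/(4N)}$. Expanding the exponentials gives the terms \eqref{monomial} with $\alpha=i-2$ and $\gamma=i+j$, where $i,j\ge0$, with positive weights independent of $n$. For $i\ge2$, $Q_n$ is nonnegative. For $i=1$ and $i=0$, with $n\ge2$,
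\[
Q_n(-1,\gamma)=(\gamma+1)_{n-1}\Big(\gamma-\frac23\Big),\qquad
Q_n(-2,\gamma)=(\gamma+2)_{n-2}\Big(\gamma^2-\frac\gamma3-\frac49\Big).
\]
The only negative term is $Q_n(-2,0)=-\frac49(n-1)!$. For large $n$ it is outweighed by $Q_n(-1,1)=\frac13n!$. Hence $-L_n\ge c_0\,n!/(2N_*)^n$ for large $n$, with $c_0=c_0(N_*)>0$, and this series also diverges for every $N_*$.

\section{Formula for the scalar spectrum}

It remains to compute the $L_n$. Fix $n$, and work with polynomials in the $\epsilon_i$ modulo terms of degree greater than $n$. Since $\partial_s$ raises the degree, all operator series below are finite sums. Constants may now depend on $n$. Define
\begin{equation}
\label{hb}
h=\sum_{j\ge0}(\epsilon_1-\partial_s)^j\,1,\qquad
b=\sum_{j\ge0}(\partial_s-\epsilon_1-\epsilon_2)^j\,1,
\end{equation}
and
\begin{equation}
\label{defs}
x=Xh,\qquad D=h\,\partial_s,\qquad f=\frac{\sqrt{2\epsilon_1}\,b}{H},\qquad
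\omega=D\ln f=h\Big(1+\frac{\epsilon_2}2-\frac1b\Big).
\end{equation}
These definitions give $\partial_sx=X$ and $\partial_s(z^2Xb)=-z^2X$. So $x$ is the slow-roll expansion of $-k\eta$, $D$ is the derivative of background quantities with respect to $\ln x$, and
\begin{equation}
\label{zf}
kf=zXb,\qquad k\,(zf)_x=-z^2 .
\end{equation}
Note that $\omega=-\epsilon_1-\epsilon_2/2+\cdots$ is of first order.

We use the variable $u=z\R_x$. Up to a constant it is the rescaled Newtonian potential of \cite{mukhanov,tapia}, and it satisfies $u_{xx}+u=z(1/z)_{xx}u$. Conversely, every solution $u$ gives a solution $\R=-z^{-2}(zu)_x$ of the mode equation. By \eqref{zf} we have $z(1/z)_{xx}=f_{xx}/f$. Thus $1/z$ can be exchanged for the slowly varying function $f$, which is an instance of Wands' duality \cite{wands}.

Substitution shows that $u=e^{ix}(A+B)$ solves $u_{xx}+u=(f_{xx}/f)u$ if
\begin{equation}
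\label{dirac}
x\frac{\dd A}{\dd x}=\omega B,\qquad x\frac{\dd B}{\dd x}=\xi B+\omega A,\qquad \xi=-2ix .
\end{equation}
The corresponding curvature perturbation is
\begin{equation}
\label{Rformal}
\R=\frac{e^{ix}}{kf}\big[A+B-iXb\,(A-B)\big].
\end{equation}

We regard $A$ and $B$ as polynomials in the $\epsilon_i$ whose coefficients are functions of $\xi$. Then $x\,\dd/\dd x=\xi\partial_\xi+D$. Introduce
\begin{equation}
\mathsf K=\begin{pmatrix}D&-\omega\\-\omega&D\end{pmatrix},\qquad
\mathsf E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\mathbf e=\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
and look for a solution in the form
\begin{equation}
\label{laplace}
\begin{pmatrix}A\\B\end{pmatrix}=\int_0^\infty e^{-y}\,\psi(y/\xi)\,\dd y,\qquad\psi(0)=\mathbf e .
\end{equation}
This use of the Laplace transform is classical \cite{bjl}, and it has been applied to massive de Sitter modes in \cite{belrhali}. Here the coefficients are operators that contain $D$.

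Let $\sigma$ be the argument of $\psi$. In \eqref{laplace}, $\xi\partial_\xi$ acts as $-\sigma\partial_\sigma$. Since $\psi_2(0)=0$, multiplication of $B$ by $\xi$ acts as $\partial_\sigma$. So \eqref{dirac} holds if $\sigma\partial_\sigma\psi_1=(\mathsf K\psi)_1$ and $(1+\sigma)\partial_\sigma\psi_2=(\mathsf K\psi)_2$. With $p=\sigma/(1+\sigma)$ this is
\begin{equation}
\label{KZ}
\partial_p\psi=\Big(\frac{\mathsf{EK}}p+\frac{\mathsf K}{1-p}\Big)\psi .
\end{equation}
This is the Knizhnik--Zamolodchikov equation, whose connection problem is known to be governed by multiple zeta values \cite{drinfeld,le}. We solve it directly.

For a nonempty sequence $\mathbf m=(m_1,\dots,m_l)$ of positive integers, with sum $|\mathbf m|$, let
\[
\mathrm{Li}_{\mathbf m}(p)=\sum_{n_1>\dots>n_l\ge1}\frac{p^{n_1}}{n_1^{m_1}\cdots n_l^{m_l}},\qquad
\mathbf V_{\mathbf m}=(\mathsf{EK})^{m_1-1}\mathsf K\cdots(\mathsf{EK})^{m_l-1}\mathsf K\,\mathbf e .
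\]
For $m_1\ge2$, the number $\zeta(\mathbf m)=\mathrm{Li}_{\mathbf m}(1)$ is a multiple zeta value of weight $|\mathbf m|$. The derivative of $\mathrm{Li}_{\mathbf m}$ is $\mathrm{Li}_{m_1-1,m_2,\dots}/p$ if $m_1\ge2$, and $\mathrm{Li}_{m_2,\dots}/(1-p)$ if $m_1=1$, with $\mathrm{Li}_\emptyset=1$. Since $\mathsf{EK}\mathbf e=0$, the solution of \eqref{KZ} is
\begin{equation}
\psi=\mathbf e+\sum_{\mathbf m}\mathrm{Li}_{\mathbf m}(p)\,\mathbf V_{\mathbf m}.
\end{equation}
It is holomorphic for $\sigma\notin(-\infty,-1]$ and grows at most as a power of $\ln\sigma$.

Adding the two components of \eqref{KZ} gives
\[
\partial_p\big[(1-p)^{D-\omega}(\psi_1+\psi_2)\big]=\frac1p\,(1-p)^{D-\omega}(\mathsf K\psi)_1 .
\]
As $p\to1$ the bracket therefore tends to
\begin{equation}
\label{S}
S=1+\sum_{j\ge0}\sum_{\mathbf m}I_j(\mathbf m)\,(\omega-D)^j\,w_{\mathbf m},\qquad
w_{\mathbf m}=(\mathsf K\mathbf V_{\mathbf m})_1,
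\end{equation}
where
\begin{equation}
\label{I}
I_j(\mathbf m)=\int_0^1\frac{[-\ln(1-p)]^j}{j!}\,\mathrm{Li}_{\mathbf m}(p)\,\frac{\dd p}p .
\end{equation}
The first factor in \eqref{I} is $\mathrm{Li}_{1,\dots,1}(p)$, with $j$ ones. The shuffle product of iterated integrals writes its product with $\mathrm{Li}_{\mathbf m}$ as a sum of functions $\mathrm{Li}_{\mathbf n}$ with $|\mathbf n|=j+|\mathbf m|$. Each of these integrates to $\zeta(n_1+1,n_2,\dots)$. So $I_j(\mathbf m)$ is a sum of multiple zeta values of weight $j+|\mathbf m|+1$. This weight is also the number of factors $D$ and $\omega$ in the term that it multiplies.

In the sector $|\arg\sigma|\le3\pi/4$ we have $\psi-\mathbf e=O(|\sigma|)$ and $\psi_1+\psi_2-\sigma^{D-\omega}S=O(|\sigma|^{-1/2})$. Inserting these in \eqref{laplace},
\begin{equation}
\label{ends}
(A,B)=(1,0)+O(|\xi|^{-1}),\qquad
A+B=\xi^{-(D-\omega)}\,\Gamma(1+D-\omega)\,S+O(|\xi|^{1/2}).
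\end{equation}
In $|\arg\xi|\le\pi/2$ these estimates can be differentiated with $\xi\partial_\xi$. The first gives $z\R\sim-ie^{ix}$ in the past, so $z\R/\sqrt{2k}$ is the Bunch--Davies mode up to a phase. Because $f^{-1}(D-\omega)=Df^{-1}$ as operators, the second gives the late-time limit
\begin{equation}
\label{U}
k\R\to U=\xi^{-D}\,\Gamma(1+D)\,\frac Sf,\qquad
\xi^{-D}\equiv\sum_{j\ge0}\frac{(-\ln\xi)^j}{j!}D^j .
\end{equation}
Here $D$ does not act on $\ln\xi=\ln(2x)-i\pi/2$. The quantity $U$ is constant in time, since $(\xi\partial_\xi+D)U=0$.

Finally we identify this formal solution with the coefficients \eqref{Ln}. Insert the background $H(\lambda s)$ in \eqref{Rformal}, remove the constant factor $H_*/\sqrt{2\lambda\epsilon_{1*}}$, and expand to order $\lambda^n$. The result solves \eqref{mode} modulo $\lambda^{n+1}$ in the strip $0\le\im s\le\pi/4$. Its variable $r$ is given by
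\[
\frac{1-r}{1+r}=\frac{A+B}{A-B+i(A+B)/(Xb)} .
\]
By \eqref{ends}, each coefficient of $r$ is bounded by $e^{-\re s}$ times a power of $|s|$ as $\re s\to\infty$. For large $T$, the polynomial $r(s_T)$ of degree $n$ in $\lambda$ thus has modulus at most $1/2$ on $\Delta_T$.

Use this polynomial as the initial value in \eqref{PT}. By (S) and Cauchy's estimate, the Taylor coefficients of $\ln P_T$ up to order $n$ change by $O(T^ne^{-3T})$. They become those of $\ln[|k\R(-T)|^2/(4\pi^2\Ps_0)]$, with $\Ps_0$ taken on the same background, because the conserved Wronskian can be evaluated at $s=+\infty$ from \eqref{ends}. Letting $T\to\infty$ and using \eqref{U}, we obtain the third result.

\begin{theorem}
\label{th3}
As formal series in the Hubble-flow parameters,
\begin{equation}
\label{closed}
\Ps_0\exp\sum_{n\ge1}L_n=\frac1{4\pi^2}\left|(-2ix)^{-D}\,\Gamma(1+D)\,\frac Sf\right|^2,
\end{equation}
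with $x$, $D$, $f$ and $S$ given by \eqref{defs} and \eqref{S}. The right-hand side is independent of the time at which it is evaluated, and $x=h$ at Hubble crossing. Each $L_n$ is a homogeneous polynomial of degree $n$ in the $\epsilon_{i*}$. Its coefficients are rational polynomials in $\gamma_{\rm E}+\ln2$ and in multiple zeta values of weight at most $n$.
\end{theorem}

The last statement follows from
\[
(-2i)^{-D}\Gamma(1+D)=\exp\Big[-\Big(\gamma_{\rm E}+\ln2-\frac{i\pi}2\Big)D+\sum_{j\ge2}\frac{\zeta(j)}j(-D)^j\Big],
\]
since only even powers of $\pi$ survive in the squared modulus, and $\pi^2=6\zeta(2)$.

As an illustration we evaluate \eqref{closed} to fourth order. With $\omega_j=D^j\omega$,
\begin{gather*}
w_1=\omega^2,\qquad w_2=2\omega\omega_1,\qquad w_{1,1}=3\omega\omega_1,\qquad w_3=2\omega\omega_2+2\omega_1^2,\\
w_{2,1}=\tfrac32w_3,\qquad w_{1,2}=w_3+\omega^4,\qquad w_{1,1,1}=4\omega\omega_2+3\omega_1^2+\omega^4 .
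\end{gather*}
For $j=0$ we need $\zeta(2,1)=\zeta(3)$ and $4\zeta(3,1)=\frac43\zeta(2,2)=\zeta(2,1,1)=\zeta(4)$. The other integrals are $I_1(1)=2\zeta(3)$, $I_1(2)=\frac54\zeta(4)$ and $I_1(1,1)=I_2(1)=3\zeta(4)$. Then
\begin{align}
S={}&1+\zeta(2)\,\omega^2+\zeta(3)\,(2\omega^3+\omega\omega_1)\nonumber\\
&+\frac{\zeta(4)}4\,(19\omega^4-14\omega^2\omega_1+11\omega\omega_2+7\omega_1^2)+O(\epsilon^5).
\end{align}
At the time when $2x=e^{-\gamma_{\rm E}}$, the spectrum takes the short form
\begin{align}
\label{four}
\ln(4\pi^2\Ps)={}&-2\ln f+\frac{\pi^2}{12}(6\omega^2+\omega_1)+\frac{2\zeta(3)}3(7\omega^3+\omega_2)\nonumber\\
&+\pi^4\Big(\frac{\omega^4}{12}-\frac{\omega^2\omega_1}4+\frac{\omega\omega_2}{24}+\frac{\omega_3}{320}\Big)+O(\epsilon^5).
\end{align}
The expansion at $x=1$, which is the convention of \cite{auclair,giare}, follows by applying $e^{-(\gamma_{\rm E}+\ln2)D}$ to the right-hand side. With $C_{\rm E}=\gamma_{\rm E}+\ln2-2$ it begins
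\begin{align*}
\ln\frac{8\pi^2\epsilon_1\Ps}{H^2}={}&-2(C_{\rm E}+1)\epsilon_1-C_{\rm E}\epsilon_2
+\Big(\frac{\pi^2}2-2C_{\rm E}-5\Big)\epsilon_1^2+\Big(\frac{\pi^2}8-1\Big)\epsilon_2^2\\
&+\Big(\frac{7\pi^2}{12}-C_{\rm E}^2-3C_{\rm E}-6\Big)\epsilon_1\epsilon_2
+\Big(\frac{\pi^2}{24}-\frac{C_{\rm E}^2}2\Big)\epsilon_2\epsilon_3+\cdots,
\end{align*}
in agreement with \cite{auclair}. The term $\frac23\zeta(3)(7\omega^3+\omega_2)$ reproduces all the third-order terms of that paper that contain $\zeta(3)$. In particular it confirms the constant $7\zeta(3)/3$, for which other values were given in \cite{ballardini} and refuted in \cite{comment}. These low orders are only a check, since explicit coefficients to tenth order are available in \cite{giare}.

\section{Conclusions}

We have shown that the slow-roll series is an asymptotic expansion of the exact spectrum of the Mukhanov--Sasaki equation, with a remainder bound that holds at all orders at once. Truncation near order $2W$ leaves an exponentially small error. The explicit large-order term comes from the residual evolution of the curvature perturbation outside the Hubble radius. It makes the series diverge in the models \eqref{quad} and \eqref{plateau}, and shows that the rate in the bound is optimal. Equation \eqref{closed} gives every order by a finite algebraic calculation with multiple zeta values.

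These results concern linear perturbations and do not include loop corrections. We have not computed numerical values for $C$ and $W_0$. For the exact Starobinsky potential we have proved the error bound but not the divergence of the series. Deciding that from \eqref{large} would require the complex singularities of the attractor.

\end{document}
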